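\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\newenvironment{proof}[1][Proof]{\par\noindent{\bf #1.} }{\hfill$\Box$\par\medskip}
\numberwithin{equation}{section}

\newcommand{\R}{{\bf R}^N}
\newcommand{\loc}{{\rm loc}}
\newcommand{\kl}{\kappa_{\rm loc}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}

\begin{document}

\title{The threshold solution of a scalar field equation\\ with an arbitrary forcing measure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the problem
\begin{equation}
\tag{P} -\Delta u+u=u^p+\kappa\mu\quad\mbox{in}\quad\R,\qquad u>0\quad\mbox{in}\quad\R,
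\end{equation}
at the largest value $\kappa=\kappa^*$ for which it is solvable. Here $N\ge2$, $p>1$ and $\mu$ is a nonnegative Radon measure, with no assumption on its support or on the integrability of its potential. Let $\kl\ge\kappa^*$ be the threshold for solvability near every point, infinity included. If $0<\kappa^*<\kl$, we prove that the distributional solution at $\kappa^*$ is unique for every $p>1$, and that it is pointwise comparable to $(-\Delta+1)^{-1}\mu$ when $p$ is below the Joseph--Lundgren exponent $p_{JL}$. For $p\ge N/(N-2)$, the inequality $\kappa^*<\kl$ is necessary and sufficient for uniqueness to persist when a small mass is removed from $\mu$. The exponents $N/(N-2)$ and $p_{JL}$ are both sharp.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
We consider the forced scalar field equation
\begin{equation}
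\label{P}
-\Delta u+u=u^p+\kappa\mu\quad\mbox{in}\quad\R,\qquad u>0\quad\mbox{in}\quad\R,
\end{equation}
where $N\ge2$, $p>1$, $\kappa>0$ and $\mu$ is a nontrivial Radon measure. All measures in this paper are nonnegative. Let $G$ be the fundamental solution of $L:=-\Delta+1$ and set
$$
h:=G*\mu .
$$
Two exponents will matter:
$$
p_*:=\frac{N}{N-2}\quad(N\ge3),\qquad
p_{JL}:=\frac{(N-2)^2-4N+8\sqrt{N-1}}{(N-2)(N-10)}\quad(N\ge11).
$$
In the remaining dimensions they are defined to be $\infty$.

Ishige, Okabe and Sato \cite{IOS} studied \eqref{P} under the assumption
\begin{equation}
\label{IOS}
\supp\mu\ \mbox{is compact},\qquad h\in L^q(\R)\ \mbox{ for some }\ q>\max\Big\{p,\frac{N(p-1)}2\Big\}.
\end{equation}
They worked in the class $C_0+L^q_{\rm c}$ of sums of a continuous function vanishing at infinity and a compactly supported $L^q$ function, and found a threshold $\kappa^*$ between existence and nonexistence. Their main result, \cite[Theorem~1.2]{IOS}, gives exactly one solution in this class at $\kappa=\kappa^*$, provided that $p<p_{JL}$.

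Our aim is to find the condition on $\mu$ that is really responsible for this result. We compare $\kappa^*$ with the threshold $\kl$ for \emph{local} solvability and assume only the gap condition
\begin{equation}
\label{gap}
0<\kappa^*<\kl .
\end{equation}
Under \eqref{IOS} one has $\kl=\infty$. Condition \eqref{gap} also allows singularities of critical strength and measures that do not decay. We prove the following.
\begin{itemize}
\item[(a)] For every $p>1$, condition \eqref{gap} implies that \eqref{P} with $\kappa=\kappa^*$ has exactly one distributional solution.
\item[(b)] If in addition $p<p_{JL}$, this solution lies between two constant multiples of $h$.
\item[(c)] For $p\ge p_*$, condition \eqref{gap} is equivalent to a stable form of the uniqueness in (a). Assertion (b) is false without \eqref{gap} for each $p\ge p_*$, and false even under \eqref{IOS} for each $p\ge p_{JL}$.
\end{itemize}

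Let us describe the earlier work. Unique solvability at $\kappa^*$ was obtained by Deng and Li \cite{DL1,DL2} for $p\le(N+2)/(N-2)$ and a class of $\mu\in H^{-1}(\R)$, and by Naito and Sato \cite{NS} for $p<p_*$ and finite sums of Dirac masses. After \cite{IOS}, nonminimal solutions were constructed in \cite{IOS2}. The threshold theorem was carried over to H\'enon type equations by Ishige and Katayama \cite{IK} and to the half space by Katayama \cite{K}. In \cite{IK,IOS,K} the data are subcritical for the scaling of the equation, $p$ obeys a Joseph--Lundgren type restriction, and uniqueness comes from the first eigenfunction of the linearized problem. See \cite{DK} for an argument of this kind for nonlocal operators.

For equations of this type with general measures, solvability criteria are due to Baras and Pierre \cite{BP}, Adams and Pierre \cite{AP}, Brezis and Cabr\'e \cite{BC}, and Kalton and Verbitsky \cite{KV}. The last two papers also bound the minimal solution by the potential of the data, for parameters below the threshold. For $-\Delta u=\lambda f(u)$ in a bounded domain, the weak extremal solution exists by \cite{BCMR}, is unique by a theorem of Martel \cite{M}, and may be singular \cite{BV,JL}. We know of no earlier result that gives (a) or (b) for critically singular measures.
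\vspace{5pt}

The notions used in our statements are the following. No condition at infinity is imposed on solutions.

\begin{definition}
\label{def}
\begin{itemize}
\item[{\rm (i)}] A solution of \eqref{P} is a nonnegative $u\in L^p_\loc(\R)$ with $Lu=u^p+\kappa\mu$ in ${\cal D}'(\R)$. It is minimal if it lies below every solution almost everywhere.
\item[{\rm (ii)}] $\kappa^*=\kappa^*(\mu)$ is the supremum of all $\kappa>0$ for which a solution exists, and $\kappa^*:=0$ if there is no such $\kappa$.
\item[{\rm (iii)}] For $z\in\R\cup\{\infty\}$, let $\kappa_z=\kappa_z(\mu)$ be the supremum of all $\kappa\ge0$ such that
$$
Lv\ge v^p+\kappa\mu\quad\mbox{in}\quad{\cal D}'(\Omega)
$$
for some $\Omega$ and some nonnegative $v\in L^p_\loc(\Omega)$. Here $\Omega$ is a ball centered at $z$, or the exterior of a ball if $z=\infty$. We set $\kl:=\inf_z\kappa_z$.
\end{itemize}
\end{definition}
Clearly $\kappa^*\le\kl$. The function $z\mapsto\kappa_z$ is lower semicontinuous on the compact space $\R\cup\{\infty\}$, so the infimum is attained.

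The first theorem is preparatory. Its proof adapts known methods, notably those of \cite{BC}.

\begin{theorem}
\label{T1}
Let $p>1$ and let $\mu$ be a nontrivial Radon measure. Then $\kappa^*<\infty$ and the following hold.
\begin{itemize}
\item[{\rm (i)}] For $0<\kappa\le\kappa^*$, problem \eqref{P} has a minimal solution $u^\kappa$, and
\begin{equation}
\label{below}
\kappa h\le u^\kappa\le\big(\kappa^{1-p}-(\kappa^*)^{1-p}\big)^{-\frac1{p-1}}\,h\qquad\mbox{if}\quad\kappa<\kappa^*.
\end{equation}
If $\supp\mu$ is compact and $0<\kappa\le\kappa^*$, then $u^\kappa$ is smooth outside a ball and $u^\kappa(x)\to0$ as $|x|\to\infty$.
\item[{\rm (ii)}] We have $0<\kappa^*<\kl=\infty$ if, for some $q\in(p,\infty)$ with $q\ge N(p-1)/2$,
\begin{equation}
\label{endpoint}
h\in L^q_\loc(\R),\qquad\lim_{|x|\to\infty}\|h\|_{L^q(B(x,1))}=0.
\end{equation}
\end{itemize}
\end{theorem}

The constant in \eqref{below} blows up as $\kappa\to\kappa^*$. Our main result describes what happens at $\kappa^*$.

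\begin{theorem}
\label{T2}
Let $p>1$ and let $\mu$ be any Radon measure satisfying \eqref{gap}.
\begin{itemize}
\item[{\rm (i)}] $u^{\kappa^*}$ is the only solution of \eqref{P} with $\kappa=\kappa^*$. There is $C>0$ such that
\begin{equation}
\label{mean}
\int_{B(x,1)}u^{\kappa^*}\,dy\le C\int_{B(x,1)}h\,dy\qquad\mbox{for all}\quad x\in\R .
\end{equation}
\item[{\rm (ii)}] If $p<p_{JL}$, there is $C>0$ such that
\begin{equation}
\label{pointwise}
\kappa^*h\le u^{\kappa^*}\le Ch\qquad\mbox{almost everywhere in}\quad\R .
\end{equation}
\end{itemize}
\end{theorem}

\begin{remark}
\label{R1}
{\rm (i)} Theorem~{\rm\ref{T2}} contains {\rm\cite[Theorem~1.2]{IOS}}. Indeed, under \eqref{IOS}, Theorem~{\rm\ref{T1}} shows that \eqref{gap} holds and that our $\kappa^*$ is the one in {\rm\cite{IOS}}, and \eqref{pointwise} gives $u^{\kappa^*}\in C_0+L^q_{\rm c}$.
\newline
{\rm (ii)} Condition \eqref{endpoint} admits noncompact supports and, for $p>p_*$, the endpoint $q=N(p-1)/2$. For $p<p_*$ it holds with any $q\in(p,p_*)$ as soon as $\mu(B(x,1))\to0$ as $|x|\to\infty$.
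\newline
{\rm (iii)} Condition \eqref{gap} excludes no singularity and no behavior at infinity that is compatible with solvability. If $\kappa^*(\mu)>0$, then $\mu_M:=\mu+M\chi_{B(0,1)}$ satisfies \eqref{gap} for all large $M$. Indeed, $\kappa^*(\mu_M)\le C/M$, while averaging local supersolutions for the two summands gives $\kl(\mu_M)\ge\kl(\mu)/2$.
\end{remark}

The next two theorems show that the hypotheses of Theorem~\ref{T2} are optimal.

\begin{theorem}
\label{T3}
Let $p\ge p_*$ and let $\mu$ be a nontrivial Radon measure with $\kappa^*(\mu)>0$. The following are equivalent.
\begin{itemize}
\item[{\rm (i)}] $\kappa^*(\mu)<\kl(\mu)$.
\item[{\rm (ii)}] There is $\epsilon>0$ such that, for every nontrivial measure $\mu'\le\mu$ with $(\mu-\mu')(\R)<\epsilon$, the equation $Lu=u^p+\kappa^*(\mu')\mu'$ has exactly one solution.
\end{itemize}
If {\rm (i)} fails, then for every $\epsilon>0$ there is such a $\mu'$ with $\kappa^*(\mu')=\kappa^*(\mu)$ for which this equation has uncountably many solutions. They can be chosen to vanish at infinity if $\supp\mu$ is compact.
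\end{theorem}

\begin{theorem}
\label{T4}
\begin{itemize}
\item[{\rm (i)}] Let $p\ge p_*$. There is a compactly supported $\mu\in L^1(\R)$, smooth outside one point, such that $\kappa^*=1$ and \eqref{pointwise} fails.
\item[{\rm (ii)}] Let $p>p_*$ and $\mu=|x|^{-2p/(p-1)}\chi_{B(0,1)}$. Then $h$ belongs to the weak space $L^{N(p-1)/2,\infty}(\R)$, $\kappa^*>0$, and \eqref{P} with $\kappa=\kappa^*$ has uncountably many solutions vanishing at infinity.
\item[{\rm (iii)}] Let $p\ge p_{JL}$. There is $\mu$ satisfying \eqref{IOS} such that $u^{\kappa^*}\notin L^{N(p-1)/2}_\loc(\R)$. In particular \eqref{pointwise} fails, and there is no solution in $C_0+L^q_{\rm c}$ at $\kappa^*$.
\end{itemize}
\end{theorem}

\begin{remark}
{\rm (i)} Uniqueness at $\kappa^*$ holds for all compactly supported $\mu$ with $\kappa^*>0$ if and only if $p<p_*$. The same is true of \eqref{pointwise}. For nonuniqueness at $p=p_*$, apply Theorem~{\rm\ref{T3}} to the measure of Theorem~{\rm\ref{T4}~(i)}, which violates \eqref{gap} by Theorem~{\rm\ref{T2}~(ii)}.
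\newline
{\rm (ii)} For a single measure with $\supp\mu\ne\R$ and $p\ge p_*$, Proposition~{\rm\ref{P:dich}} gives a necessary and sufficient condition for uniqueness, also when $\kappa^*=\kl$. The additional solutions constructed there are distributional, and we do not claim that they satisfy \eqref{pointwise}.
\end{remark}

As in \cite{IOS}, we subtract an approximate solution from $u^{\kappa^*}$. In \cite{IOS} it is a Picard iterate and the remainder is bounded. For critical measures the iterates gain no regularity, and the linearized problem loses compactness. We use instead the minimal solution $U$ of an equation whose forcing term is lowered by $A\chi_{B(0,1)}$. For large $A$, gluing local supersolutions shows that this equation is solvable beyond $\kappa^*$. In this respect $\kl$ resembles the bottom of the essential spectrum in Persson's formula \cite{Pe}. The remainder $w=u^{\kappa^*}-U$ then lies in $H^1(\R)$, although it need not be bounded.

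We prove \eqref{pointwise} one scale at a time. At scales where the normalized mean of $u^{\kappa^*}$ is not small, Farina's Liouville theorem \cite{F} forces that of $h$ not to be small either. The contribution of $w$ over any interval of the other scales can be absorbed.

Nonuniqueness comes from an iteration in the spirit of convex integration, in which concentrated bumps convert surplus forcing into the term $u^p$. Singular solutions of the Lane--Emden equation have been built from concentrated profiles by a different method in \cite{MP}.
\vspace{3pt}

Section~2 contains facts about $G$ and about stable solutions. The approximate solutions are constructed in Section~3, and Theorem~\ref{T1} is proved in Section~4. Sections~5 and 6 give the estimates of $w$ and the proof of Theorem~\ref{T2}. Theorems~\ref{T3} and \ref{T4} are proved in Sections~7 and 8.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
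\section{Preliminaries}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
We write
$$
p':=\frac p{p-1},\qquad m:=\frac2{p-1},\qquad\mbox{so that}\quad mp=m+2=2p'.
$$
The norm of $H^1(\R)$ is $\|\cdot\|$, and $\av{f}{x,r}$ is the mean of $f$ over $B(x,r)$. Integrals with no domain are over $\R$. The letters $c$, $C$ are positive constants that may change, and $f_1\asymp f_2$ means $cf_2\le f_1\le Cf_2$. We fix a radially nonincreasing $\zeta\in C_{\rm c}^\infty(B(0,1))$ with $\zeta=1$ on $B(0,1/2)$.

\subsection{Potentials}
The kernel $G$ is radially decreasing, and we also write $G(s)$ for its value at $|x|=s$. For $N\ge3$, let $\Gamma$ be the Newtonian kernel; then $G\le\Gamma$ and $G/\Gamma\to1$ at the origin. We have $|G'(s)|\le Cs^{1-N}$ for $s>0$ and $G(s)\ge cs^{2-N}$ for $0<s\le1$. Set $g:=G*\chi_{B(0,1)}$. Then $g\asymp(1+|x|)^{-(N-1)/2}e^{-|x|}$, and hence
\begin{equation}
\label{gg}
g\le CG,\qquad g(x)g(y)\le Cg(x+y).
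\end{equation}
We use the following standard facts, in which $\nu$ is a Radon measure.
\begin{itemize}
\item[(G1)] $G*\nu\ge cg\int g\,d\nu$. If $G*\nu$ is finite at some point, then it is locally integrable and $L(G*\nu)=\nu$. If $\supp\nu$ is compact, then $G*\nu\le Cg$ outside any given neighborhood of $\supp\nu$, and everywhere if $\nu$ also has a bounded density.
\item[(G2)] If $0\le v\in L^1_\loc(\R)$ and $Lv\ge\nu$, then $v\ge G*\nu$.
\item[(G3)] Set $G_r(x):=G(\max\{|x|,r\})$. Then $[G_r*\nu](x)\asymp\av{G*\nu}{x,r}$ for $0<r\le2$, with constants depending only on $N$. In particular $G_1\asymp g$.
\end{itemize}
Property (G1) follows from \eqref{gg} and the asymptotics of $G$. For (G2), restrict $\nu$ to a ball, mollify, and apply the maximum principle. For (G3) it suffices to check $\av{G}{x,r}\asymp G_r(x)$, which follows from $|G'(s)|\le C(1+s^{-1})G(s)$ and $\av{G}{0,r}\le CG(r)$.

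\subsection{Distributional solutions and stability}
\begin{lemma}
\label{L:univ}
Every solution $u$ of \eqref{P} satisfies $u=G*u^p+\kappa h$ and
\begin{equation}
\label{univ}
\int_{B(x,r)}u^p\,dy+\kappa\mu(B(x,r))\le Cr^{N-2p'},\qquad\av{u}{x,r}\le Cr^{-m},
\end{equation}
for $x\in\R$ and $0<r\le2$, where $C=C(N,p)$.
\end{lemma}
\begin{proof}
The function $\varphi:=\zeta((\cdot-x)/2r)^{2p'}$ is $C^2$ and $|L\varphi|\le Cr^{-2}\varphi^{1/p}$. By Young's inequality,
$$
\int u^p\varphi+\kappa\int\varphi\,d\mu=\int uL\varphi\le\frac12\int u^p\varphi+Cr^{N-2p'}.
$$
This gives \eqref{univ}. Hence $u-G*u^p-\kappa h$ is a tempered distribution annihilated by $L$, and so it vanishes.
\end{proof}

If $Lw=F$ and $\eta^2w$ can be used as a test function, then
\begin{equation}
\label{id}
\|\eta w\|^2=\int F\eta^2w+\int w^2|\nabla\eta|^2 .
\end{equation}
The next lemma is classical.

\begin{lemma}
\label{L:AP}
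Let $\Omega$ be open. Assume that $\xi>0$, $V\ge0$, $\xi,V\xi\in L^1_\loc(\Omega)$ and $L\xi\ge V\xi$ in ${\cal D}'(\Omega)$. Then $\int_\Omega V\psi^2\le\|\psi\|^2$ for $\psi\in H^1_0(\Omega)$.
\end{lemma}
\begin{proof}
Let $\psi\in C^\infty_{\rm c}(\Omega)$ and denote mollification by a subscript $\epsilon$. Multiplying $L\xi_\epsilon\ge(V\xi)_\epsilon$ by $\psi^2/\xi_\epsilon$ and integrating by parts, we get $\int\psi^2(V\xi)_\epsilon/\xi_\epsilon\le\|\psi\|^2$. Fatou's lemma and density finish the proof.
\end{proof}

We need Farina's theorem \cite{F} for weak solutions, so we include his argument with a truncation. Note that
\begin{equation}
\label{JL}
p<p_{JL}\iff N<2+4p'+4\sqrt{p'}=2+2m\big(p+\sqrt{p^2-p}\big).
\end{equation}

\begin{lemma}
\label{L:Liou}
Let $1<p<p_{JL}$ and $0\le v\in H^1_\loc(\R)\cap L^{p+1}_\loc(\R)$. If $-\Delta v=v^p$ in $\R$ and $p\int v^{p-1}\psi^2\le\int|\nabla\psi|^2$ for all $\psi\in C_{\rm c}^\infty(\R)$, then $v=0$.
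\end{lemma}
\begin{proof}
By \eqref{JL} there is $\gamma\ge1$ with $\gamma^2<p(2\gamma-1)$ and $N<2+2m\gamma$. Put $a:=v\min\{v,1\}^{\gamma-1}$ and $b:=v\min\{v,1\}^{2\gamma-2}$. Then
$$
vb=a^2,\qquad b|\nabla v|\le a|\nabla a|,\qquad(2\gamma-1)|\nabla a|^2\le\gamma^2\,\nabla v\cdot\nabla b .
$$
Let $0\le\eta\in C_{\rm c}^\infty(\R)$. Testing the equation with $b\eta^2$ and the inequality with $a\eta$, we obtain
$$
\frac{2\gamma-1}{\gamma^2}\int|\nabla a|^2\eta^2-2\int a\eta|\nabla a||\nabla\eta|
\le\int v^{p-1}a^2\eta^2\le\frac1p\int|\nabla(a\eta)|^2 .
$$
Young's inequality now gives $\int v^{p-1}a^2\eta^2\le C\int a^2|\nabla\eta|^2$. Take $\eta=\zeta_R^l$, where $\zeta_R:=\zeta(\cdot/R)$ and $l\ge1+m\gamma$ is an integer. Then
$$
\int v^{p-1}a^2\eta^2\le C_1\int(R\zeta_R)^{-2}a^2\eta^2 .
$$
The part of the right side where $v^{p-1}\ge2C_1(R\zeta_R)^{-2}$ is absorbed by the left side. Elsewhere $a^2\le v^{2\gamma}\le C(R\zeta_R)^{-2m\gamma}$. Hence $\int v^{p-1}a^2\eta^2\le CR^{N-2-2m\gamma}$, which tends to $0$ as $R\to\infty$.
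\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Approximate solutions}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
For $\kappa>0$ and $A\ge0$, consider the equation
\begin{equation}
\label{PA}
U=G*U_+^p+\kappa h-Ag,
\end{equation}
where $U_+:=\max\{U,0\}$. A supersolution is a function that is finite almost everywhere and satisfies \eqref{PA} almost everywhere with ``$\ge$'' in place of ``$=$''. If a supersolution exists, then the iterates
\begin{equation}
\label{iter}
U_0:=-Ag,\qquad U_{j+1}:=G*(U_j)_+^p+\kappa h-Ag
\end{equation}
increase to a solution $U^{\kappa,A}$ that lies below every supersolution. For $A=0$, equation \eqref{PA} is equivalent to \eqref{P} by Lemma~\ref{L:univ} and (G1). Thus $u^\kappa=U^{\kappa,0}$ is the minimal solution of \eqref{P}.

\begin{lemma}
\label{L:approx}
Fix $A\ge0$, and assume that \eqref{PA} has a supersolution for $\kappa=\kappa'$. Then $U^\kappa:=U^{\kappa,A}$ exists for $0<\kappa\le\kappa'$ and increases to $U^{\kappa'}$ as $\kappa\uparrow\kappa'$. Moreover,
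\begin{align}
\label{stab}
&p\int(U^\kappa)_+^{p-1}\psi^2\le\Big(\frac\kappa{\kappa'}\Big)^{p-1}\|\psi\|^2&&\mbox{for}\quad\psi\in H^1(\R),\ \ 0<\kappa\le\kappa',\\
\label{BC}
&U^\kappa+Ag\le\big(\kappa^{1-p}-(\kappa')^{1-p}\big)^{-\frac1{p-1}}h&&\mbox{for}\quad0<\kappa<\kappa'.
\end{align}
\end{lemma}
\begin{proof}
A solution for one value of $\kappa$ is a supersolution for all smaller values. So $U^\kappa$ exists and increases with $\kappa$. Its limit as $\kappa\uparrow\kappa'$ is a solution below $U^{\kappa'}$, and therefore equals $U^{\kappa'}$.

Let $\kappa<\kappa'$. By convexity, $\xi:=U^{\kappa'}-U^\kappa\ge(\kappa'-\kappa)h$ satisfies $L\xi\ge p(U^\kappa)_+^{p-1}\xi$. We apply Lemma~\ref{L:AP} and let $\kappa\uparrow\kappa'$ to obtain \eqref{stab} for $\kappa=\kappa'$. Next, $(\kappa/\kappa')U^{\kappa'}$ is a supersolution for $\kappa$. Hence $U^\kappa\le(\kappa/\kappa')U^{\kappa'}$, which gives \eqref{stab} in general.

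For \eqref{BC} we use the concave transformation of Brezis and Cabr\'e \cite{BC}. Let
$$
\beta:=\kappa^{1-p}-(\kappa')^{1-p},\qquad\Phi(t):=(t^{1-p}+\beta)^{-\frac1{p-1}} .
$$
Then $\Phi$ is concave, $\Phi'=(\Phi/t)^p$, $\Phi(\kappa')=\kappa$ and $\Phi(t)\le\min\{t,\beta^{-1/(p-1)}\}$. Put $v:=U^{\kappa'}+Ag$. By Jensen's inequality, the mollified functions satisfy
$$
Lv_\epsilon\ge(v_\epsilon-Ag_\epsilon)_+^p+\kappa'\mu_\epsilon,\qquad Lh_\epsilon=\mu_\epsilon .
$$
With $t:=v_\epsilon/h_\epsilon>0$ and $Z_\epsilon:=h_\epsilon\Phi(t)$, we compute
\begin{align*}
LZ_\epsilon&=\Phi'(t)Lv_\epsilon+(\Phi(t)-t\Phi'(t))Lh_\epsilon-h_\epsilon\Phi''(t)|\nabla t|^2\\
&\ge\Big(\frac{\Phi(t)}t\Big)^p(v_\epsilon-Ag_\epsilon)_+^p+\big[\Phi(t)+\Phi'(t)(\kappa'-t)\big]\mu_\epsilon
\ge(Z_\epsilon-Ag_\epsilon)_+^p+\kappa\mu_\epsilon .
\end{align*}
By (G2) and Fatou's lemma, $h\Phi(v/h)-Ag$ is a supersolution for $\kappa$. Hence $U^\kappa+Ag\le h\Phi(v/h)\le\beta^{-1/(p-1)}h$.
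\end{proof}

The next lemma turns local solvability into global solvability of \eqref{PA}.

\begin{lemma}
\label{L:glue}
If $0<\kappa<\kl$, then \eqref{PA} has a nonnegative supersolution for some $A>0$.
\end{lemma}
\begin{proof}
Fix $\kappa'\in(\kappa,\kl)$. By compactness, $\R$ is covered by finitely many open sets $\Omega_i$, one the exterior of a ball and the others balls, carrying functions $v_i\ge0$ with $Lv_i\ge v_i^p+\kappa'\mu$. Since $Lv_i$ is a measure, $v_i\in W^{1,1}_\loc(\Omega_i)$.

Choose smooth functions $\xi_i,\zeta_i:\R\to[0,1]$, each constant outside a ball $B(0,R)$, such that
$$
\sum_i\xi_i^N=1,\qquad\supp\zeta_i\subset\Omega_i,\qquad\zeta_i=1\ \mbox{ near }\ \supp\xi_i .
$$
One can take $\xi_i=\theta_i/(\sum_j\theta_j^N)^{1/N}$ for a partition of unity $\{\theta_i\}$. Set
$$
\tau_i:=\zeta_i(v_i^p+\kappa'\mu),\qquad E_i:=|2\nabla\zeta_i\cdot\nabla v_i+v_i\Delta\zeta_i| .
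$$
The function $E_i$ is integrable, and its support is compact and disjoint from $\supp\xi_i$. Since $L(\zeta_iv_i+G*E_i)\ge\tau_i$, property (G2) gives $G*\tau_i\le\zeta_iv_i+G*E_i$. By (G1),
\begin{equation}
\label{glue1}
\int g\,d\tau_i<\infty,\qquad\xi_i^N\,G*\tau_i\le\xi_i^Nv_i+Cg .
\end{equation}

For $\epsilon>0$ we have $\xi_i(y)^N\le(1+\epsilon)\xi_i(x)^N+C_\epsilon|\xi_i(x)-\xi_i(y)|^N$. We claim that
\begin{equation}
\label{glue2}
\int G(x-y)|\xi_i(x)-\xi_i(y)|^N\,d\tau_i(y)\le Cg(x).
\end{equation}
If $|x|\ge R+1$, only points with $|y|\le R$ contribute, and (G1) applies. If $|x|<R+1$, the integrand is at most $CG(x-y)\min\{1,|x-y|^N\}\le Cg(y)$. This proves \eqref{glue2}.

By \eqref{glue1} and \eqref{glue2}, $G*(\xi_i^N\tau_i)\le(1+\epsilon)\xi_i^Nv_i+C_\epsilon g$. Put $v:=\sum_i\xi_i^Nv_i$. Convexity gives $\sum_i\xi_i^N\tau_i\ge v^p+\kappa'\mu$, so that
$$
G*v^p+\kappa'h\le(1+\epsilon)v+C_\epsilon g .
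$$
Multiply by $s^p$, where $s:=(1+\epsilon)^{-1/(p-1)}$. We get $sv\ge G*(sv)^p+s^p\kappa'h-C_\epsilon g$, and $s^p\kappa'\ge\kappa$ if $\epsilon$ is small.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{T1}}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{proof}[Proof of assertion (i)]
By \eqref{univ}, $\kappa^*<\infty$. If $\kappa^*>0$, the increasing limit of $u^\kappa$ as $\kappa\uparrow\kappa^*$ belongs to $L^p_\loc(\R)$, again by \eqref{univ}. It is a solution for $\kappa^*$. Lemma~\ref{L:approx} with $A=0$ and $\kappa'=\kappa^*$ now gives \eqref{below}.

Assume that $\supp\mu\subset B(0,R)$ and let $0<\kappa\le\kappa^*$. We use Aleksandrov reflection, as in \cite{AC}. Let $\Sigma\supset B(0,R)$ be a closed half space, and let $x\mapsto x^*$ be the reflection in $\partial\Sigma$. For $x,y\in\Sigma$ we have $G(x-y)\ge G(x^*-y)$. Hence $h(x)\ge h(x^*)$ on $\Sigma$. If $f(y)\ge f(y^*)\ge0$ on $\Sigma$, then for $x\in\Sigma$
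\begin{align*}
[G*f](x)&=\int_\Sigma\big[G(x-y)f(y)+G(x^*-y)f(y^*)\big]\,dy\\
&\ge\int_\Sigma\big[G(x^*-y)f(y)+G(x-y)f(y^*)\big]\,dy=[G*f](x^*).
\end{align*}
By induction in \eqref{iter}, $u^\kappa(x)\ge u^\kappa(x^*)$ on $\Sigma$.

If $|y|\ge|x|+2R$, the half space $\{z:|z-x|\le|z-y|\}$ contains $B(0,R)$, and so $u^\kappa(y)\le u^\kappa(x)$. Consequently $u^\kappa(y)\to\ell:=\inf u^\kappa$ as $|y|\to\infty$. By elliptic regularity $u^\kappa$ is smooth outside a ball. The equation forces $\ell=\ell^p$, and \eqref{stab} forces $p\ell^{p-1}\le1$. Hence $\ell=0$.
\end{proof}

\begin{proof}[Proof of assertion (ii)]
Put $[f]_s:=\sup_x\|f\|_{L^s(B(x,1))}$. Since $q/p>1$ and $q\ge N(p-1)/2$, convolution with $G$ maps $L^{q/p}$ into $W^{2,q/p}\subset L^q$. Together with the exponential decay of $G$, this gives $[G*v^p]_q\le C[v]_q^p$ for $v\ge0$.

Hence there is $\epsilon_0>0$ with the following property. If $\Omega$ is open and $\kappa[\chi_\Omega h]_q\le\epsilon_0$, then the increasing sequence $v_0:=0$, $v_{j+1}:=\chi_\Omega(G*v_j^p+\kappa h)$ satisfies $[v_j]_q\le2\epsilon_0$. Its limit solves $Lv=v^p+\kappa\mu$ in $\Omega$.

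The choice $\Omega=\R$ gives $\kappa^*>0$. By \eqref{endpoint}, $[\chi_\Omega h]_q\to0$ as $\Omega$ shrinks to any point of $\R\cup\{\infty\}$. Hence $\kl=\infty$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Estimates of the remainder $w$}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Assume \eqref{gap}. Replacing $\mu$ by $\kappa^*\mu$, we may suppose that $\kappa^*=1$. Fix $\kappa'\in(1,\kl)$, and let $A>0$ be given by Lemma~\ref{L:glue} for $\kappa'$. Set
$$
u:=u^1,\qquad U:=U^{1,A},\qquad w:=u-U .
$$
Lemma~\ref{L:approx} gives, with $\theta:=(\kappa')^{1-p}<1$,
\begin{gather}
\label{Uh}
G*U_+^p\le Ch,\\
\label{stab2}
p\int U_+^{p-1}\psi^2\le\theta\|\psi\|^2,\qquad p\int u^{p-1}\psi^2\le\|\psi\|^2\qquad(\psi\in H^1(\R)).
\end{gather}
Since $u$ is a supersolution of \eqref{PA} with $\kappa=1$, we have $-Ag\le U\le u$. Also $u\ge h\ge cg$. Therefore
\begin{equation}
\label{w}
w=G*(u^p-U_+^p)+Ag,\qquad Ag\le w\le Cu,\qquad u\le U_++w .
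\end{equation}

\begin{lemma}
\label{L:H1}
We have $w\in H^1(\R)$, and $e^{\alpha|x|}w\in L^2(\R)$ for some $\alpha>0$. Moreover, there is $C_0>0$ such that
\begin{equation}
\label{Cacc}
\int\big(|\nabla(\eta w)|^2+\eta^2w^{p+1}\big)\le C_0\int w^2\big(|\nabla\eta|^2+\eta^2\big)
\end{equation}
for all $\eta\in C_{\rm c}^\infty(\R)$.
\end{lemma}
\begin{proof}
There is $\lambda=\lambda(p)\in(0,1)$ such that
$$
a^p-b^p\le p\big[\lambda a^{p-1}+(1-\lambda)b^{p-1}\big](a-b)\qquad\mbox{for}\quad a\ge b\ge0 .
$$
Indeed, the function
$$
t\mapsto\frac{\int_0^1(t+s(1-t))^{p-1}\,ds-t^{p-1}}{1-t^{p-1}}
$$
is continuous and less than $1$ on $[0,1)$, and it tends to $1/2$ as $t\to1$. Put $V:=(u^p-U_+^p)/w\ge0$. Since $w\ge u-U_+$, we obtain from \eqref{stab2}
\begin{equation}
\label{V}
\int V\psi^2\le\theta_1\|\psi\|^2,\qquad\theta_1:=\lambda+(1-\lambda)\theta<1 .
\end{equation}

Let $0\le\psi\in H^1(\R)$, and let $f$ be bounded with compact support and $0\le f\le V\psi$. Then $\|G*f\|^2=\int f\,(G*f)\le\theta_1\|\psi\|\,\|G*f\|$. Letting $f$ increase to $V\psi$, we see that $T\psi:=G*(V\psi)$ satisfies $\|T\psi\|\le\theta_1\|\psi\|$. Hence
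$$
\tilde w:=\sum_{j\ge0}T^j(Ag)\in H^1(\R),\qquad\tilde w=T\tilde w+Ag .
$$
Since $w=Tw+Ag$, we have $0\le\tilde w\le w$. By convexity,
$$
(U+\tilde w)_+^p-U_+^p\le\frac{\tilde w}{w}(u^p-U_+^p)=V\tilde w .
$$
It follows that $U+\tilde w=G*(U_+^p+V\tilde w)+h\ge G*(U+\tilde w)_+^p+h$. The minimality of $u$ gives $u\le U+\tilde w$. Hence $w=\tilde w\in H^1(\R)$.

By \eqref{V}, the equation $Lw=Vw+A\chi_{B(0,1)}$ holds in $H^{-1}(\R)$. Also $A\le Cw$ on $B(0,1)$. So \eqref{id} and \eqref{V} give, for every bounded Lipschitz function $\eta$,
\begin{equation}
\label{Cacc0}
(1-\theta_1)\|\eta w\|^2\le\int w^2|\nabla\eta|^2+C\int_{B(0,1)}\eta^2w^2 .
\end{equation}
Since $\int\eta^2w^{p+1}\le C\int u^{p-1}(\eta w)^2\le C\|\eta w\|^2$, this proves \eqref{Cacc}. Finally, take $\eta=\exp(\alpha\min\{|x|,k\})$ in \eqref{Cacc0} with $\alpha^2<1-\theta_1$. Then $\int\eta^2w^2\le C$ uniformly in $k$.
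\end{proof}

The next two lemmas concern any function $w$ satisfying \eqref{Cacc}. They will be used again in Section~7.

\begin{lemma}
\label{L:RH}
Let $\Omega$ be open, and let $0\le w\in H^1_\loc(\Omega)$ satisfy \eqref{Cacc} for all $\eta\in C_{\rm c}^\infty(\Omega)$. Let $0<r\le1$, $B(x,2r)\subset\Omega$ and $W:=\av{w}{x,2r}$. Then, with $C=C(N,p,C_0)$,
\begin{gather}
\label{RH1}
\av{w^2}{x,r}+r^2\av{|\nabla w|^2+w^{p+1}}{x,r}\le CW^2,\\
\label{RH2}
r^2\av{w^p}{x,r}\le C(r^mW)^{1/p'}W .
\end{gather}
\end{lemma}
\begin{proof}
Let $s:=2+2/N$ and $\varphi:=\zeta((\cdot-x)/2r)$, and fix an integer $k$ with $2k-2\ge ks/(s-1)$. Put $I:=\av{\varphi^{2k-2}w^2}{x,2r}<\infty$. By \eqref{Cacc} with $\eta=\varphi^k$, the left side of \eqref{RH1} is at most $CI$. Together with Sobolev's inequality, \eqref{Cacc} also gives $\av{(\varphi^kw)^s}{x,2r}\le CI^{s/2}$. By H\"older's inequality,
$$
I\le\av{(\varphi^kw)^s}{x,2r}^{\frac1{s-1}}\,W^{\frac{s-2}{s-1}}\le CI^{\frac s{2(s-1)}}W^{\frac{s-2}{s-1}} .
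$$
Hence $I\le CW^2$, which proves \eqref{RH1}. Estimate \eqref{RH2} follows from \eqref{RH1}, because $\av{w^p}{x,r}\le\av{w^{p+1}}{x,r}^{1/p'}\av{w}{x,r}^{1/p}$ and $m/p'=2/p$.
\end{proof}

For a locally integrable potential $v=G*\sigma$ and $0<r\le2$, we write
$$
\bar v(x,r):=[G_r*\sigma](x).
$$
This quantity is finite, continuous and nonincreasing in $r$, and it tends to $v(x)$ as $r\to0$. By (G3), $\bar v(x,r)\asymp\av{v}{x,r}$.

\begin{lemma}
\label{L:scales}
Let $\Omega$ and $w$ be as in Lemma~{\rm\ref{L:RH}}. Let $\sigma\ne0$ and $\nu$ be measures such that $v=G*\sigma$ is locally integrable and
$$
w\le C_0v,\qquad\sigma\le\nu+C_0w^p\qquad\mbox{in}\quad\Omega .
$$
There is $\delta=\delta(N,p,C_0)>0$ with the following property. If $0<r\le R\le1$, $B(x,2R)\subset\Omega$ and $s^m\bar v(x,s)\le\delta$ for all $s\in(r,R)$, then
\begin{equation}
\label{scales}
\bar v(x,r)\le2\bar v(x,R)+2[G*\nu](x).
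\end{equation}
\end{lemma}
\begin{proof}
We omit $x$ from $\bar v$. Note that $G_r-G_R=\int_r^R|G'(s)|\chi_{B(0,s)}\,ds\le G$. Since $\av{w}{x,2s}\le C\bar v(s)$, estimate \eqref{RH2} gives
\begin{align*}
\bar v(r)-\bar v(R)&\le[G*\nu](x)+C\int_r^Rs^2\av{w^p}{x,s}\frac{ds}s\\
&\le[G*\nu](x)+C\int_r^R\big(s^m\bar v(s)\big)^{1/p'}\bar v(s)\frac{ds}s .
\end{align*}
On $(r,R)$ we have $\bar v(s)\le\min\{\bar v(r),\delta s^{-m}\}$. Define $\rho$ by $\bar v(r)=\delta\rho^{-m}$. The last integral is then at most
$$
\bar v(r)^{1+1/p'}\int_0^\rho s^{m/p'}\frac{ds}s+\delta^{1+1/p'}\int_\rho^\infty s^{-m}\frac{ds}s
=\frac{p'+1}{m}\,\delta^{1/p'}\bar v(r).
$$
For small $\delta$ this term is absorbed by the left side.
\end{proof}

We return to $w=u-U$. The following lemma is the only place where $p<p_{JL}$ is needed.

\begin{lemma}
\label{L:blow}
Let $p<p_{JL}$. For every $\delta>0$ there is $\epsilon\in(0,1)$ such that, for $x\in\R$ and $0<r\le\epsilon$,
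$$
r^m\bar u(x,r)\ge\delta\quad\mbox{implies}\quad r^m\bar h(x,r)\ge\epsilon .
$$
\end{lemma}
\begin{proof}
Otherwise there are $x_k$ and $r_k\to0$ with $r_k^m\bar u(x_k,r_k)\ge\delta$ and $r_k^m\bar h(x_k,r_k)\to0$. Set $u_k(y):=r_k^mu(x_k+r_ky)$, and define $w_k$ and $\hat U_k$ from $w$ and $U$ in the same way. With $\mu_k(E):=r_k^{m+2-N}\mu(x_k+r_kE)$, we have
\begin{equation}
\label{resc}
-\Delta u_k+r_k^2u_k=u_k^p+\mu_k,\qquad p\int u_k^{p-1}\psi^2\le\int\big(|\nabla\psi|^2+r_k^2\psi^2\big).
\end{equation}

Fix $R\ge1$ and let $Rr_k\le1$. Then $G_{r_k}\ge c(Rr_k)^{2-N}$ on $B(0,Rr_k)$. By \eqref{Uh} and (G3),
\begin{align*}
\int_{B(0,R)}(\hat U_k)_+^p+\mu_k(B(0,R))&\le CR^{N-2}r_k^m\big[G_{r_k}*(U_+^p+\mu)\big](x_k)\\
&\le CR^{N-2}r_k^m\bar h(x_k,r_k)\to0 .
\end{align*}
Since also $\hat U_k\ge-Cr_k^m$, we conclude that $\hat U_k\to0$ in $L^p_\loc(\R)$.

By \eqref{univ}, \eqref{w} and \eqref{RH1}, $\{w_k\}$ is bounded in $H^1_\loc\cap L^{p+1}_\loc$. Along a subsequence, $w_k$ converges in $L^p_\loc$ to some nonnegative $v\in H^1_\loc\cap L^{p+1}_\loc$. So does $u_k=\hat U_k+w_k$. Passing to the limit in \eqref{resc} and applying Lemma~\ref{L:Liou}, we get $v=0$. This is impossible, since $\av{u_k}{0,1}\ge c\delta$ by (G3).
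\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{T2}}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Call a nontrivial measure $\nu$ \emph{admissible} if the equation $Lv=v^p+\nu$ has a solution, and call such a $v$ a solution for $\nu$. An admissible $\nu$ is \emph{maximal} if $\nu+\nu'$ is not admissible for any measure $\nu'\ne0$. Averaging two solutions, as in the next proof, is Martel's idea \cite{M}.

\begin{lemma}
\label{L:max}
{\rm (i)} If $\nu$ is maximal, then the solution for $\nu$ is unique.
\newline
{\rm (ii)} If \eqref{gap} holds, then $\kappa^*\mu$ is maximal.
\end{lemma}
\begin{proof}
If $v_1\ne v_2$ are solutions for $\nu$, then $v:=(v_1+v_2)/2$ is a solution for $\nu+f$, where $f:=(v_1^p+v_2^p)/2-v^p$ is nonnegative and nontrivial. This proves (i).

Suppose that $v$ is a solution for $\kappa^*\mu+\nu'$ with $\nu'\ne0$. By (G1), $v\ge G*v^p+\kappa^*h+cg$. Fix $\kappa'\in(\kappa^*,\kl)$. Lemma~\ref{L:glue} provides $Z\ge0$ and $A>0$ with $Z\ge G*Z^p+\kappa'h-Ag$. Let $t:=c/(c+A)$. By convexity, $Y:=(1-t)v+tZ$ satisfies
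$$
Y\ge G*Y^p+\big((1-t)\kappa^*+t\kappa'\big)h .
$$
Then \eqref{P} is solvable for some $\kappa>\kappa^*$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Uniqueness follows from Lemma~\ref{L:max}. For the estimates we keep the notation of Section~5. Put $\nu:=\mu+2^pU_+^p$. By \eqref{Uh} and \eqref{w},
\begin{equation}
\label{split}
u^p+\mu\le\nu+2^pw^p,\qquad G*\nu\le Ch .
\end{equation}

We first prove \eqref{mean}. By Lemma~\ref{L:H1}, $\av{w}{y,2}\le Ce^{-\alpha|y|}$. Also $\av{w}{y,2}\le C\bar u(y,1)$. Hence \eqref{split}, (G3) and \eqref{RH2} give
\begin{align*}
\bar u(x,1)&\le C\bar h(x,1)+C\int g(x-y)\av{w^p}{y,1}\,dy\\
&\le C\bar h(x,1)+C\int g(x-y)\,\bar u(y,1)\,e^{-\alpha|y|/p'}\,dy .
\end{align*}
Since $G_1\asymp g$, inequality \eqref{gg} implies $g(x-y)\bar u(y,1)\le C\bar u(x,1)$. So, for a large $R$ independent of $x$, the region $|y|>R$ contributes at most $\bar u(x,1)/2$ to the right side. By \eqref{univ} and (G1), the region $|y|\le R$ contributes at most $Cg(x)\le C\bar h(x,1)$. Therefore
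\begin{equation}
\label{large}
\bar u(x,1)\le C\bar h(x,1),
\end{equation}
which is \eqref{mean}.

Now let $p<p_{JL}$. By \eqref{w}, \eqref{split} and Lemma~\ref{L:H1}, we may apply Lemma~\ref{L:scales} with $\Omega=\R$ and $v=u$. Let $\delta$ be its constant, and let $\epsilon$ be given by Lemma~\ref{L:blow}. Fix $x\in\R$ and $r\in(0,\epsilon)$. We distinguish two cases.
\begin{itemize}
\item If $s^m\bar u(x,s)\ge\delta$ for some $s\in[r,\epsilon]$, let $R$ be the smallest such $s$. By \eqref{univ} and Lemma~\ref{L:blow}, $\bar u(x,R)\le CR^{-m}\le C\epsilon^{-1}\bar h(x,R)$.
\item Otherwise let $R:=\epsilon$. Since $G_\epsilon\le C_\epsilon G_1$, estimate \eqref{large} gives $\bar u(x,R)\le C_\epsilon\bar h(x,1)$.
\end{itemize}
In both cases $\bar u(x,R)\le Ch(x)$, and $s^m\bar u(x,s)\le\delta$ on $(r,R)$. By \eqref{scales} and \eqref{split}, $\bar u(x,r)\le Ch(x)$ with $C$ independent of $x$ and $r$. Letting $r\to0$, we obtain the upper bound in \eqref{pointwise}. The lower bound follows from Lemma~\ref{L:univ}.
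\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{T3}}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Throughout this section $N\ge3$ and $p\ge p_*$. The main step is a converse of Lemma~\ref{L:max}~(i).

\begin{proposition}
\label{P:dich}
Let $\nu$ be admissible and $\supp\nu\ne\R$. The solution for $\nu$ is unique if and only if $\nu$ is maximal. If $\nu$ is not maximal, there are uncountably many solutions, which can be chosen to vanish at infinity when $\supp\nu$ is compact.
\end{proposition}

The proof needs three lemmas. The first provides a ball in which to perturb.

\begin{lemma}
\label{L:ball}
Let $\nu$ be admissible and $\Omega:=\R\setminus\supp\nu\ne\emptyset$. Then the minimal solution $v$ for $\nu$ is bounded on some ball in $\Omega$.
\end{lemma}
\begin{proof}
For $0<t<1$, let $v_t$ be the minimal solution for $t\nu$. By \eqref{below}, $v_t$ is locally bounded in $\Omega$, and hence smooth there. By \eqref{id} and \eqref{stab}, $w=v_t$ satisfies \eqref{Cacc} for $\eta\in C^\infty_{\rm c}(\Omega)$, with $C_0=(p+1)/(p-1)$. Since $Lv_t=v_t^p$ in $\Omega$, Lemma~\ref{L:scales} applies to $v_t$, with $\delta$ independent of $t$ and without the last term in \eqref{scales}.

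Choose $x_0\in\Omega$ at which the potential $v=G*(v^p+\nu)$ is finite. By (G3), for $R\le1$ and $x\in B(x_0,R)$,
$$
\bar v_t(x,R)\le C\av{v}{x_0,2R}\le Cv(x_0)=:M .
$$
Take $R$ so small that $B(x_0,3R)\subset\Omega$ and $2MR^m<\delta$. Suppose that $r^m\bar v_t(x,r)=\delta$ for some $r<R$, and take the largest such $r$. Then \eqref{scales} gives $\delta\le2Mr^m$, which is false. Hence \eqref{scales} applies for all $r<R$, and $v_t\le2M$ on $B(x_0,R)$. Finally, $v_t\uparrow v$ as $t\uparrow1$ by Lemma~\ref{L:approx}.
\end{proof}

\begin{lemma}
\label{L:bump}
Let $\Lambda:=p2^{p+1}$. There is $c_0=c_0(N,p)\in(0,1)$ with the following property. For every ball $D$, every nonnegative $f\in C(\overline D)$ and every $K\ge1$, there is a nonnegative $\phi\in C_{\rm c}^\infty(D)$ such that
\begin{equation}
\label{bump}
-\Delta\phi+f\ge\Lambda\phi^p+K\phi\quad\mbox{in}\quad D,\qquad\int_D\phi^p\ge c_0\int_Df .
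\end{equation}
\end{lemma}
\begin{proof}
We may assume $f\not\equiv0$. There are finitely many disjoint balls $B_i\subset D$ and constants $a_i>0$ with $f\ge a_i$ on $B_i$ and $\sum_ia_i|B_i|\ge\frac12\int_Df$. Half of the volume of each $B_i$ can be filled with finitely many disjoint balls of arbitrarily small radii. So it suffices to treat a constant $f=a>0$ on $D=B(0,r)$, for all $r$ below a bound depending on $N$, $p$, $a$ and $K$.

Let $c_1$, $\Lambda_1$, $K_1$ be positive constants, to be fixed independently of $r$. For $0<\tau\le r/4$, set
$$
M:=c_1ar^N,\qquad\psi(x):=M(\tau^2+|x|^2)^{-\frac{N-2}2},\qquad
\rho:=\zeta(2x/r)\big(\Lambda_1\psi^p+K_1\psi\big).
$$
Let $\rho_1:=\zeta(2x/r)\Lambda_1\psi^p$. Since $p\ge p_*$, we have $\int\rho_1\to\infty$ as $\tau\to0$. For $\tau=r/4$ and small $r$,
$$
\int\rho_1\le C\Lambda_1(c_1ar^2)^{p-1}r^2M<M .
$$
We can therefore fix $\tau\in(0,r/4)$ with $\int\rho_1=M$. Since $\int_D\psi\le CMr^2$, we also have $\int\rho\le2M$ for small $r$.

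Let $\Psi:=\Gamma*\rho$. By Newton's theorem for radial densities,
\begin{equation}
\label{Newton}
\Gamma(x)\int_{B(0,|x|)}\rho\le\Psi(x)\le2M\Gamma(x),\qquad|\nabla\Psi(x)|\le CM|x|^{1-N}.
\end{equation}
The function $\rho$ is radially nonincreasing, and $\rho\ge2^{-(N-2)p/2}\rho(0)$ on $B(0,\tau)$. Hence $\rho\le CM\tau^{-N}$, and
$$
\Psi\le\|\rho\|_\infty\int_{B(0,\tau)}\Gamma+2M\Gamma(\tau)\le CM\tau^{2-N}.
$$
With \eqref{Newton} this gives $\Psi\le C_1\psi$, where $C_1$ depends only on $N$ and $p$. We fix $\Lambda_1:=\Lambda C_1^p$ and $K_1:=KC_1$, and set $\phi:=\zeta(x/r)\Psi$.

In $B(0,r/4)$ we have $-\Delta\phi=\rho\ge\Lambda\phi^p+K\phi$. For $r/4\le|x|<r$, estimate \eqref{Newton} gives $-\Delta\phi\ge-CMr^{-N}\ge-a/2$, once $c_1=c_1(N)$ is fixed small enough. In this region $\phi\le Car^2$, so that $\Lambda\phi^p+K\phi\le a/2$ for small $r$. This proves the first inequality in \eqref{bump}.

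Choose $s<r/2$ with $\int_{B(0,s)}\rho_1=M/2$. For $s\le|x|\le r/2$, estimate \eqref{Newton} gives $\phi\ge M\Gamma/2\ge c\psi$. Hence
$$
\int\phi^p\ge\frac{c^p}{\Lambda_1}\int_{|x|\ge s}\rho_1=\frac{c^pc_1}{2\Lambda_1}\,ar^N,
$$
which is the second inequality.
\end{proof}

\begin{lemma}
\label{L:step}
Let $D$ be a ball, and let $v\in C^\infty(\overline D)$ be positive with $f:=Lv-v^p\ge0$. There is a nonnegative $\phi\in C_{\rm c}^\infty(D)$ such that $\tilde f:=L(v+\phi)-(v+\phi)^p$ satisfies
\begin{equation}
\label{step}
\tilde f\ge0,\qquad\int_D\tilde f\le\Big(1-\frac{c_0}2\Big)\int_Df,\qquad\int_D\phi^p\le\int_Df .
\end{equation}
In addition, the following can be achieved simultaneously.
\begin{itemize}
\item[{\rm (i)}] If $f\not\equiv0$, then $\max\phi$ exceeds any given number.
\item[{\rm (ii)}] If a positive $\xi\in C^\infty(\overline D)$ satisfies $L\xi>2pv^{p-1}\xi$ on $\overline D$, then for some $\beta>0$ the pair $(v+\phi,\xi+\beta\phi)$ satisfies the same inequality.
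\end{itemize}
\end{lemma}
\begin{proof}
Take $\phi$ from Lemma~\ref{L:bump} with $K\ge2/c_0$ so large that $(v+t)^p-v^p\le\Lambda t^p+Kt$ for all $t\ge0$. Then $\tilde f\ge0$. Integrating the first inequality in \eqref{bump}, we get $\Lambda\int_D\phi^p+K\int_D\phi\le\int_Df$. Since $(v+\phi)^p-v^p\ge\phi^p$,
$$
\int_D\tilde f\le\int_Df+\int_D\phi-\int_D\phi^p\le\Big(1+\frac1K-c_0\Big)\int_Df .
$$
This proves \eqref{step}. If $f\not\equiv0$, the same estimates give $(\max\phi)^{p-1}\ge c_0K$, and (i) follows.

For (ii), let $2\epsilon:=\min_{\overline D}(L\xi-2pv^{p-1}\xi)$ and choose $\beta>0$ with $\beta f<\epsilon$. If $K$ is large, then
$$
2p(v+t)^{p-1}(\xi+\beta t)\le2pv^{p-1}\xi+\epsilon+\beta(\Lambda t^p+Kt)\qquad\mbox{for all}\quad t\ge0 .
$$
Indeed, this holds for $t\ge\max v+\max\xi/\beta$ by the choice of $\Lambda$, for small $t$ by continuity, and for the remaining $t$ by taking $K$ large. By \eqref{bump},
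$$
L(\xi+\beta\phi)\ge2pv^{p-1}\xi+2\epsilon+\beta(\Lambda\phi^p+K\phi-f)>2p(v+\phi)^{p-1}(\xi+\beta\phi),
$$
as required.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:dich}]
By Lemma~\ref{L:max}~(i), it remains to treat the case where $\nu+\nu'$ is admissible for some $\nu'\ne0$. Choose a closed ball $B$ with $B\cup\supp\nu\ne\R$. By (G1), $G*(c\chi_B)\le G*\nu'$ for a small $c>0$. A solution for $\nu+\nu'$ is then a supersolution for $\nu+c\chi_B$, so the latter measure is admissible. By Lemma~\ref{L:ball}, its minimal solution $\hat v$ is bounded near the closure of some ball $D$ with $\overline D\cap\supp\nu=\emptyset$.

Take a nontrivial $0\le f\in C_{\rm c}^\infty(D)$ with $G*f\le G*(c\chi_B)$. For $0<t<1$, the minimal solution $v_t$ for $\nu+tf$ exists and lies below $\hat v$. Hence it is smooth and positive on $\overline D$. Moreover,
\begin{equation}
\label{distinct}
v_t-v_s\ge(t-s)\,G*f>0\qquad\mbox{for}\quad s<t .
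\end{equation}

Starting from $v_t$, we apply Lemma~\ref{L:step} repeatedly. We obtain nonnegative $\phi_k\in C_{\rm c}^\infty(D)$ such that $v_{t,k}:=v_t+\phi_1+\dots+\phi_k$ is a solution for $\nu+f_k$, where
$$
\|f_k\|_{L^1}+\|\phi_k\|_{L^p}^p\le C(1-c_0/2)^k .
$$
So $\sum_k\phi_k$ converges in $L^p(\R)$, and $v_t+\sum_k\phi_k$ is a solution for $\nu$. It equals $v_t$ outside $D$. By \eqref{distinct}, different values of $t$ give different solutions. If $\supp\nu$ is compact, they vanish at infinity by Theorem~\ref{T1}~(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Assume (i) and fix $\kappa\in(\kappa^*(\mu),\kl(\mu))$. We claim that $\kappa^*(\mu')\le\kappa$ if $\mu'\le\mu$ and $(\mu-\mu')(\R)$ is small. If not, there are $\mu_n\le\mu$ with $(\mu-\mu_n)(\R)\to0$ and solutions $v_n$ for $\kappa\mu_n$. Since $h-G*\mu_n\to0$ in $L^1(\R)$, we may assume that $G*\mu_n\to h$ almost everywhere. By Fatou's lemma and \eqref{univ}, $\liminf_nv_n$ is a supersolution for $\kappa\mu$. This contradicts $\kappa>\kappa^*(\mu)$ and proves the claim. For such $\mu'$ we have
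$$
0<\kappa^*(\mu)\le\kappa^*(\mu')\le\kappa<\kl(\mu)\le\kl(\mu'),
$$
and Theorem~\ref{T2} gives (ii).

Assume that (i) fails. Then $\kappa_z(\mu)=\kappa^*(\mu)$ for some $z\in\R\cup\{\infty\}$. The measure $\mu$ has no atoms, because $h\in L^p_\loc$ and $G\notin L^p_\loc$. Given $\epsilon>0$, we can therefore find an open ball $B$ with $z\notin\overline B$ and $0<\mu(B)<\min\{\epsilon,\mu(\R)\}$. Let $\mu'$ be the restriction of $\mu$ to $\R\setminus B$. Then
$$
\kappa^*(\mu)\le\kappa^*(\mu')\le\kappa_z(\mu')=\kappa_z(\mu)=\kappa^*(\mu).
$$
So the two thresholds agree. The measure $\kappa^*\mu'$ is not maximal, since $\kappa^*\mu$ is admissible. Proposition~\ref{P:dich} completes the proof.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{T4}}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{proof}[Proof of assertion (i)]
Let $f_0$ be a small multiple of a nonnegative function in $C_{\rm c}^\infty(\R)$ that is positive on $B(0,1)$. By Theorem~\ref{T1}, the minimal solution $v_0$ for $f_0$ is smooth and satisfies $v_0\le Cg$ and $2pv_0^{p-1}<1$.

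For $j\ge1$, let $D_j:=B(4^{-j}e_1,4^{-j-2})$. In $D_j$ we apply Lemma~\ref{L:step} finitely many times, starting from $(v,\xi)=(v_0,1)$ and using its assertion (ii) at each step. In the first step we arrange that $\phi\ge j$ on some ball $D_j'\subset D_j$. We stop when the integral of $Lv-v^p$ over $D_j$ is at most $|D_j'|$.

Doing this for all $j$, we obtain positive functions $u,\xi\in C^\infty(\R\setminus\{0\})$, equal to $v_0$ and $1$ outside $\bigcup_jD_j$. Define $\mu:=Lu-u^p\ge0$ on $\R\setminus\{0\}$. Then
$$
u\ge j\ \mbox{ on }\ D_j',\qquad\int_{D_j}\mu\le|D_j'|,\qquad L\xi\ge2pu^{p-1}\xi\ \mbox{ in }\ \R\setminus\{0\}.
$$
By \eqref{step}, $\int_{D_j}(u-v_0)^p\le C|D_j|$. Thus the modifications of $v_0$ converge in $L^p$ and those of $f_0$ converge in $L^1$. So $\mu$ is integrable with compact support, and $u$ solves \eqref{P} in all of $\R$ with $\kappa=1$.

We show that $u$ is minimal. The function $d:=u-u^1\ge0$ is smooth outside the origin and satisfies $Ld\le pu^{p-1}d$. By \eqref{id} and Lemma~\ref{L:AP},
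$$
\frac12\|\eta d\|^2\le\int d^2|\nabla\eta|^2\qquad\mbox{for}\quad\eta\in C_{\rm c}^\infty(\R\setminus\{0\}).
$$
Take standard cut-off functions whose gradients are supported in the two annuli $\{4^{-j}/3\le|x|\le2\cdot4^{-j}/3\}$ and $\{j\le|x|\le j+1\}$. These annuli meet no $D_i$, so $d\le v_0\le Cg$ on them. Since $N\ge3$, the right side tends to $0$ as $j\to\infty$. Hence $u=u^1$.

Finally, $\int G=1$ and ${\rm dist}(D_i,D_j)\ge c4^{-i}$ for $i\ne j$. Therefore
$$
\frac1{|D_j'|}\int_{D_j'}h\le\|f_0\|_\infty+1+C\sum_{i\ne j}4^{i(N-2)}|D_i|\le C .
$$
Since $u\ge j$ on $D_j'$, the quotient $u^1/h$ is not essentially bounded. By \eqref{below} this forces $\kappa^*=1$.
\end{proof}

For the other two assertions, let $p>p_*$ and $b:=m(N-2-m)>0$. Then
\begin{equation}
\label{power}
-\Delta|x|^{-m}=b|x|^{-m-2}\quad\mbox{in}\quad{\cal D}'(\R),\qquad\Gamma*|x|^{-m-2}=b^{-1}|x|^{-m}.
\end{equation}

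\begin{proof}[Proof of assertion (ii)]
Here $\mu=|x|^{-m-2}\chi_{B(0,1)}$. By \eqref{power}, $h\le b^{-1}|x|^{-m}$, so $h\in L^{N/m,\infty}(\R)$. Let $\hat\kappa:=\max_{t\ge0}(bt-t^p)>0$, attained at $t=\hat t$. Then $v:=\hat t|x|^{-m}$ satisfies $Lv=v^p+\hat\kappa|x|^{-m-2}+v$. Hence $\hat\kappa\mu$ is admissible and not maximal. By Proposition~\ref{P:dich}, it only remains to show that $\kappa^*\le\hat\kappa$.

Let $u=G*(u^p+\kappa\mu)$ be a solution, and put $t:=\liminf_{x\to0}|x|^mu(x)$. By \eqref{univ}, $t<\infty$. For each $\epsilon\in(0,1)$ we have, near the origin,
$$
u^p+\kappa\mu\ge(1-\epsilon)(t^p+\kappa)|x|^{-m-2},\qquad G\ge(1-\epsilon)\Gamma .
$$
By \eqref{power}, $u(x)\ge(1-\epsilon)^2(t^p+\kappa)b^{-1}|x|^{-m}-C_\epsilon$ for small $|x|$. Hence $bt\ge t^p+\kappa$, and so $\kappa\le\hat\kappa$.
\end{proof}

\begin{proof}[Proof of assertion (iii)]
We identify a singular threshold solution by Hardy's inequality, following Brezis and V\'azquez \cite{BV}. Let $S(x):=b^{1/(p-1)}|x|^{-m}$, so that $LS=S^p+S$. We have $(N-2)^2-4pb=(N-2-4p')^2-16p'$. Since $p\ge p_{JL}$, it follows from \eqref{JL} that
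\begin{equation}
\label{Hardy}
pS^{p-1}\le\frac{(N-2)^2}{4|x|^2},\qquad m+1<\frac N2 .
\end{equation}

Monotone iteration between $0$ and $S$ on expanding annuli gives a radial solution $v$ of $Lv=v^p$ in $\{|x|>1\}$ with $0\le v\le S$ and $v(1)=S(1)$. Let $u:=S$ in $B(0,1)$ and $u:=v$ outside. Then $u$ solves \eqref{P} with $\kappa=1$ and
$$
\mu:=S\chi_{B(0,1)}+\big(S'(1)-v'(1)\big){\cal H}^{N-1}|_{\partial B(0,1)}\ge0 .
$$
The potential of the surface measure is at most $Cg$. The function $S\chi_{B(0,1)}$ belongs to $L^s$ for all $1<s<N/m$, so its potential belongs to $W^{2,s}$. Hence $h\in L^q(\R)$ for some $q>N/m=N(p-1)/2>p$, and \eqref{IOS} holds.

Let $d:=u-u^1$. Then $0\le d\le S$ and $d=G*F$, where $0\le F\le\min\{S^p,pS^{p-1}d\}$. Thus $|\nabla d|\le C|x|^{1-N}*S^p\le C|x|^{-m-1}$, and $d\in H^1_\loc(\R)$ by \eqref{Hardy}. These bounds allow us to use \eqref{id} with $\eta=e^{-|x|/2}$. By \eqref{Hardy} and Hardy's inequality,
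$$
\|\eta d\|^2\le\int|\nabla(\eta d)|^2+\frac14\int\eta^2d^2 .
$$
Hence $d=0$, and $u^1=u\notin L^{N/m}_\loc(\R)$. Since $h\in L^q(\R)$, estimate \eqref{below} forces $\kappa^*=1$. By Theorems~\ref{T1}~(ii) and \ref{T2}~(i), there is no other solution at $\kappa^*$.
\end{proof}

\end{document}
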